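\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumitem}
\newtheorem{theorem}{Theorem}
\newtheorem*{conjecture}{Conjecture}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ls}{\lesssim}
\newcommand{\lx}{\lessapprox}
\newcommand{\p}{\partial}
\newcommand{\ol}{\overline}
\newcommand{\ka}{\kappa}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\sM}{\mathsf M}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Sharp global bounds for 1D cubic defocusing Schr\"odinger flows in negative Sobolev spaces}
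\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Schr\"odinger equations on the line with a general translation invariant, defocusing cubic nonlinearity, for data which are small in $H^s$, $-\frac12<s<0$. Ifrim, Martinez and Tataru recently constructed global solutions for such flows. They need an extra hypothesis on the interactions with low frequency output, and their dispersive bounds lose derivatives. We remove both the hypothesis and the losses, in the whole range of $s$: the function $\la D\ra^su$ obeys the same $L^6_{t,x}$ and bilinear $L^2_{t,x}$ bounds as a free wave. The proof combines a normal form given by a resolvent with a family of interaction Morawetz identities indexed by a spectral parameter. For the defocusing cubic NLS it also yields the Ozawa--Tsutsumi estimate, and an $L^5_{t,x}$ estimate, for all $L^2$ data.
\end{abstract}

\subjclass[2020]{35Q55, 35B40}
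\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper is concerned with the following conjecture of Ifrim and Tataru.

\begin{conjecture}[\cite{IT}]
For a dispersive equation on the line whose nonlinearity is cubic and defocusing, every small initial datum generates a global solution, and this solution disperses.
\end{conjecture}

The data need not be localized, so dispersion is measured by space-time norms. Our goal is the optimal form of these bounds for Schr\"odinger flows below $L^2$.

\subsection{Cubic NLS problems on the line}
We consider the equation
\begin{equation}\label{nls}
iu_t+u_{xx}=C(u,\bar u,u),\qquad u(0)=u_0,
\end{equation}
where $C$ is a translation invariant trilinear form. Its symbol $c(\xi_1,\xi_2,\xi_3)$ is symmetric in $\xi_1,\xi_3$, and the output frequency is $\xi_4=\xi_1-\xi_2+\xi_3$. We make two assumptions.
\begin{enumerate}[label=(H\arabic*)]
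\item Dyadic regularity: $|\p^\alpha c|\ls_\alpha\la\xi_1\ra^{-\alpha_1}\la\xi_2\ra^{-\alpha_2}\la\xi_3\ra^{-\alpha_3}$ for every $\alpha$.
\item Defocusing: $c(\xi,\xi,\xi)$ is real and bounded below by a positive constant.
\end{enumerate}
A constant symbol gives the defocusing cubic NLS, which is integrable. For every $s>-\frac12$ it has conserved quantities at the $H^s$ level \cite{KT,KVZ} and is well-posed in $H^s$ \cite{HGKV}. Its $H^1$ solutions lie in $L^6(\R\times\R)$, by \cite{PV,CGT}. In general, however, \eqref{nls} has no conservation law.

\subsection{$L^2$ data: the results of \cite{IT}}
Ifrim and Tataru treated bounded, conservative, defocusing symbols which are smooth on the unit scale.

\begin{theorem}[\cite{IT}]\label{t:IT}
For such symbols, data with $\|u_0\|_{L^2}\le\epsilon\ll1$ give global solutions, and
\[
\|u\|_{L^\infty L^2}\ls\epsilon,\qquad\|u\|_{L^6_{t,x}}\ls\epsilon^{2/3},\qquad\sup_h\|\p_x(u\,\bar u(\cdot+h))\|_{L^2H^{-1/2}}\ls\epsilon^2 .
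\]
\end{theorem}

General dispersion relations and growing symbols are studied in \cite{IT4}.

\subsection{$H^s$ data: the results of \cite{IMT}}
Ifrim, Martinez and Tataru reached negative regularity. In addition to (H1) and (H2) they require
\begin{equation}\label{extra}
|\p^\alpha c|\ls\la\xi_1\ra^{-\alpha_1-\frac{\alpha_3}2}\la\xi_2\ra^{-\alpha_2}\la\xi_3\ra^{-\frac{\alpha_3}2}\quad\text{when }|\xi_4|\ll|\xi_3|\ll|\xi_1|\sim|\xi_2|,
\end{equation}
a condition which their proof uses for $s<-\frac13$.

\begin{theorem}[{\cite[Theorem 4]{IMT}}]\label{t:IMT}
Assume (H1), (H2), \eqref{extra} and $-\frac12<s<0$. Then $L^2$ data with $\|u_0\|_{H^s}\le\epsilon\ll1$ give global solutions, and
\[
\|u\|_{L^\infty H^s}\ls\epsilon,\qquad\|\la D\ra^{-\frac{1-4s}6}u\|_{L^6_{t,x}}\ls\epsilon^{2/3}.
\]
The high--high and low--high parts of $u\bar u$ satisfy separate bilinear $L^2_{t,x}$ bounds, the latter with a loss of $\delta_0>0$ derivatives on the low frequency factor.
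\end{theorem}

Condition \eqref{extra} forces a high frequency wave to act on low frequencies almost as a multiplication operator. It fails already for $C=|a(D)u|^2a(D)u$ with $a(\xi)=2+\tanh\xi$.

\subsection{The new results}
We show that \eqref{extra} is unnecessary and that there are no losses.

\begin{theorem}\label{t:main}
Assume (H1), (H2) and $-\frac12<s<0$. If $u_0\in L^2$ and $\|u_0\|_{H^s}\le\epsilon\ll1$, then the solution of \eqref{nls} is global, $\|u\|_{L^\infty L^2}\ls\|u_0\|_{L^2}$, and the following bounds hold.
\begin{enumerate}[label=(\roman*)]
\item Uniform bound: $\|u\|_{L^\infty H^s}\ls\epsilon$.
\item Strichartz bound: $\|\la D\ra^su\|_{L^6_{t,x}}\ls\epsilon$.
\item Bilinear bound: for every $h\in\R$,
\[
\big\|\p_x\big(\la D\ra^su\ \ol{\la D\ra^su}(\cdot+h)\big)\big\|_{L^2_tH^{-1/2}_x}\ls\epsilon^2 .
\]
\end{enumerate}
\end{theorem}

The weight in (ii) is the one expected in \cite[Remark 1.6]{IMT}. The bound (iii) restores the single product estimate of Theorem~\ref{t:IT}. It removes the loss $\delta_0$, and it gains a factor $(\lambda/N)^{1/2}$ when two waves of frequency $N$ produce a frequency $1\le\lambda\ll N$.

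\begin{remark}
As $\epsilon\to0$, these bounds imply the same bounds for free waves. Hence neither the Sobolev exponents nor the powers of $\epsilon$ can be improved. The range of $s$ is optimal as well, since for $s\le-\frac12$ the cubic NLS exhibits norm inflation; see \cite{Oh}. As in \cite{IMT}, the data are qualitatively in $L^2$, and we make no claim about continuity of the flow in $H^s$. We also do not treat the symbols of \cite[Remark 1.1]{IMT}, which are smooth only below the dyadic scale.
\end{remark}

For the integrable equation the proof has the following large data consequence.

\begin{theorem}\label{t:NLS}
Every $L^2$ solution of $iu_t+u_{xx}=2|u|^2u$ satisfies
\[
\|u\|_{L^5_{t,x}}^5+\sup_h\big\||D|^{1/2}(u\,\bar u(\cdot+h))\big\|_{L^2_{t,x}}^2\ls\|u_0\|_{L^2}^4 .
\]
\end{theorem}

For free waves the second bound is due to Ozawa and Tsutsumi \cite{OT}, while the first is false. For the cubic NLS, \cite[Theorem 2]{IT} gives the second bound only at output frequencies $\gtrsim\|u_0\|_{L^2}^2$.

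\subsection{Further discussion}
At frequency $N$ the solution may carry mass $\epsilon^2N^{-2s}$, and the main danger is that this mass drives lower frequencies. From \cite{IT,IMT} we take the overall scheme, namely a bootstrap with frequency envelopes \cite{Tao}, quartic corrections of densities and interaction Morawetz functionals \cite{CKSTT,PV}. The use of an implicit normal form also comes from \cite{IMT}. Three ingredients are added here.

\medskip
\emph{1. A resolvent as normal form.} High frequencies act on lower ones through an operator $\cV$. We correct the momentum operator $D$ to $D-T$, so that it commutes with $i\p_t+\p_x^2-\cV$ to first order. The resolvent of $D-T$ then supplies the corrections of all higher orders. The main error is a quintic term with a null structure. Without \eqref{extra}, we need bilinear estimates at output frequencies far below the mass in order to control it. At those scales the cubic term is not perturbative.

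\medskip
\emph{2. Morawetz identities with a spectral parameter.} We replace linear frequency localization by the Riccati equation of the Zakharov--Shabat problem \cite{ZS}. The associated conservation laws are classical; see \cite{HGKV} for their use at low regularity. The positive density $n$ below also appears in the work of Klaus \cite{Kl} on nondecaying data. Our observation is that the interaction functional of $n$ and a companion momentum is monotone, for every spectral parameter and every amplitude.

\medskip
\emph{3. Stability of these identities.} Near each frequency, \eqref{nls} differs from the cubic NLS by a null form. We show that the new identities survive this perturbation globally in time. Thus \eqref{nls} itself need not be integrable.

\subsection{An outline of the paper}
Section~\ref{s:not} contains notation, and Section~\ref{s:boot} sets up the bootstrap. The normal form is built in Section~\ref{s:nf}, and the energy and transversal bounds follow in Section~\ref{s:en}. The Morawetz identities are derived in Section~\ref{s:ric} and applied to \eqref{nls} in Section~\ref{s:pert}. Section~\ref{s:fe} closes the bootstrap. Theorems~\ref{t:main} and~\ref{t:NLS} are proved in Section~\ref{s:gl}.

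\section{Notations and preliminaries}\label{s:not}

\subsection{Frequency decompositions}
Fix a smooth even $0\le\chi\le1$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. In sums, $\lambda,\mu,\nu$ range over $2^{\mathbb Z}$. The letters $K,M,N$ denote dyadic numbers $\ge1$. We set $P_{\le\lambda}=\chi(D/\lambda)$, $P_{>\lambda}=1-P_{\le\lambda}$ and $P_\lambda=p_\lambda(D)=P_{\le\lambda}-P_{\le\lambda/2}$. We write $u_N=P_Nu$ for $N\ge2$ and $u_1=P_{\le1}u$. Further,
\[
\cS=i\p_t+\p_x^2,\qquad g^h(x)=g(x+h),\qquad\phi_\nu(x)=\nu\la\nu x\ra^{-4},\qquad\|g\|_\cB=\|\p_xg\|_{L^2H^{-1/2}}.
\]
The norms $\|\cdot\|_p$ are space-time norms, and $\sM$ is the Hardy--Littlewood maximal operator in $x$.

\subsection{Multilinear forms}
All forms are translation invariant, with alternating conjugations. We say that a form has \emph{size} $A$ if its symbol is the Fourier transform of a measure of mass $\ls A$. It is then $O(A)$ times an average of products of translates of its arguments, and it inherits any bound which such products satisfy uniformly in the translations. Sizes multiply when symbols are multiplied or forms are composed. A bump function adapted to a box has size $1$, and here the output frequency may be treated as an independent variable.

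We replace $u$ by $a(D)u$, where $a(\xi)^2=\frac12c(\xi,\xi,\xi)$. Both $a$ and $1/a$ are real symbols of order zero. We may therefore assume that
\[
c(\xi,\xi,\xi)=2,
\]
at the price of letting $c$ depend on $\xi_4$ as a fourth variable, with the regularity in (H1). The part of $C$ with all frequencies $\ls N$ has size $\log^4(2N)$. We abbreviate $C(u)=C(u,\bar u,u)$.

\subsection{Quartic corrections}
The following is a version of the division lemma of \cite{IT,IMT}.

\begin{lemma}\label{l:div}
Let $J$ be an interval with center $\xi_J$ and length $\sim\nu$. Let $\cQ$ be a quartic form whose symbol is a bump function adapted to $J^4$ and vanishes when $\xi_1=\dots=\xi_4$. Then there are quartic forms $B,A,E$ such that, for all smooth $V$,
\[
\cQ(V)=(\p_t+2\xi_J\p_x)B(V)+\p_xA(V)+E(V)+dB(V)[i\cS V].
\]
The symbols of $\nu^2B$ and $\nu A$ are bump functions adapted to $(2J)^4$. The symbol of $\nu^2E$ is such a function times $(\xi_1-\xi_2)(\xi_3-\xi_4)$.
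\end{lemma}

\begin{proof}
We may take $\xi_J=0$, $\nu=1$, and symmetrize the symbol in $\xi_1,\xi_3$ and in $\xi_2,\xi_4$. On the hyperplane $\Delta:=\xi_1-\xi_2+\xi_3-\xi_4=0$ use the coordinates $\sum\xi_j$, $d=\xi_1-\xi_2$, $d'=\xi_1-\xi_4$. There the symbol is even in $(d,d')$ and vanishes at $d=d'=0$, so it is a smooth combination of $dd'$, $d^2$ and $d'^2$. Modulo $\Delta$ we have
\[
2dd'=\xi_1^2-\xi_2^2+\xi_3^2-\xi_4^2,\quad d^2=-(\xi_1-\xi_2)(\xi_3-\xi_4),\quad d'^2=-(\xi_1-\xi_4)(\xi_3-\xi_2).
\]
The first term gives $B$. The other two give $E$, after exchanging $\xi_2$ and $\xi_4$ in the last one. The remainder is divisible by $\Delta$ and gives $A$. Finally we multiply by a cutoff to $(2J)^4$.
\end{proof}

\section{Frequency envelopes and the bootstrap argument}\label{s:boot}

\subsection{Local well-posedness}
The norm of Bourgain's space $X^{0,b}$ \cite{Bo} depends only on the modulus of the space-time Fourier transform, and $X^{0,b}\subset L^6$ for $b>\frac12$. Since $c$ is bounded, $C$ maps $(X^{0,b})^3$ into $L^2_{t,x}$. The usual contraction gives a unique local solution in $X^{0,b}$, $\frac12<b<1$, for every $u_0\in L^2$. The lifespan depends only on $\|u_0\|_{L^2}$, the dependence on the data is Lipschitz, and higher regularity persists. It therefore suffices to prove a priori bounds for a nonzero $H^\infty$ solution on an interval $[0,\tau]$, uniformly in $\tau$. Negative times are symmetric.

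\subsection{Envelopes}
For a small $\delta=\delta(s)>0$ define
\[
m_N=\sum_M\min\{(M/N)^\delta,(N/M)^{\delta-2s}\}\,\|u_M(0)\|_{L^2}^2,\qquad\ka_N=m_N/N .
\]
Then $\sum N^{2s}m_N\ls\epsilon^2$ and $\sum m_N\ls\|u_0\|_{L^2}^2$. Moreover $\ka_1\ls\epsilon^2$, and
\begin{equation}\label{slow}
m_K\le(N/K)^\delta m_N,\qquad\ka_N\le(K/N)^{1+2s-\delta}\ka_K\qquad(K\le N).
\end{equation}
To capture the small scales we introduce
\[
\Phi_\nu(r)=\min(\nu r^4,r^6/\nu),\qquad\Psi_\ka(r)=\min(r^5,r^6/\ka)\sim\sum_{\nu\ge\ka}\Phi_\nu(r),
\]
\[
[g_1,g_2]_\ka^2=\sum_{\nu\ge\ka}\nu\sup_h\big\|\min(1,|D|/\nu)(g_1\bar g_2^h)\big\|_2^2 .
\]
The function $\Psi_\ka$ is equivalent to a convex doubling function. For $\ka\le1$ the bracket dominates $\sup_h\|g_1\bar g_2^h\|_\cB$. If both factors have frequency $\ls N$, it is $\ls N^{1/2}\sup_h\|g_1g_2^h\|_2$.

\begin{theorem}\label{t:boot}
There is a constant $H$, depending only on $s$ and $c$, such that for small $\epsilon$ and all $M\le N$,
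\begin{align}
\|u_N\|_{L^\infty L^2}^2&\le Hm_N,\label{b1}\\
\iint\Psi_{\ka_N}(|u_N|)\,dx\,dt&\le Hm_N^2,\label{b2}\\
[u_N,u_M]_{\ka_N}^2&\le Hm_Nm_M.\label{b3}
\end{align}
\end{theorem}

The left sides decay rapidly in $N$, while $m_N\ge N^{-\delta}m_1$. So the best constant is continuous in $\tau$, and it is at most $1$ for $\tau=0$. It is thus enough to \emph{assume} \eqref{b1}--\eqref{b3} with a large $H$, and to recover them with constant $O(H^{2/3})$ when $\epsilon$ is small in terms of $H$. This occupies Sections~\ref{s:nf}--\ref{s:fe}.

Constants in $\ls$ are independent of $H$, while those in $\ls_H$ may depend on it. We write $X\lx Y$ for $X\ls_H\ka_N^{-C\delta}Y$, where $N$ is the highest frequency in the term being estimated and $C=C(s)$. By \eqref{slow} this absorbs powers of $N^\delta$, $\log N$ and $\log(1/\ka_N)$. For instance $\sum_{M\ls N}m_M^{1/2}\lx m_N^{1/2}$. Sums over $N\ge K$ will always contain a fixed positive power of $\ka_N$, so they are controlled by the term $N=K$.

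\begin{lemma}\label{l:L6}
The bounds \eqref{b1}--\eqref{b3} imply $\|u_N\|_6\ls_Hm_N^{1/2}$.
\end{lemma}

\begin{proof}
Let $\mu\sim Hm_N$ and $\rho=|u_N|^2$. Then $|P_{\le\mu}\rho|\ls\mu^2$, so $\rho^3\ls\mu\Psi_{\ka_N}(|u_N|)+|P_{>\mu}\rho|^3$. For the last term we use the Gagliardo--Nirenberg inequality $\|g\|_{L^3}^3\ls\|g\|_{L^1}\||D|^{1/2}g\|_{L^2}^2$ and \eqref{b3}.
\end{proof}

\section{The normal form}\label{s:nf}

Choose a smooth $\vartheta$ with $\vartheta(r)+\vartheta(1/r)=1$ and $\vartheta(r)=0$ for $r\ge2$. For $N\ge2^{12}$ define
\[
c_N=2c\,p_N(\xi_1)\,\vartheta\Big(\frac{\la\xi_3\ra}{\la\xi_1\ra}\Big)\chi\Big(\frac{20\xi_4}N\Big),\qquad t_N=\frac{c_N}{2(\xi_1-\xi_4)} .
\]
These symbols have sizes $\lx1$ and $\lx N^{-1}$. On their support all frequencies are at most $8N$, and
\begin{equation}\label{supp}
|\xi_1|\ge N/2,\qquad|\xi_4|\le N/10,\qquad|\xi_2-\xi_3|\ge N/4 .
\end{equation}
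Let $C^K$ be the form with symbol $c-\sum_{N\ge2^{12}K}c_N$, symmetrized in $\xi_1,\xi_3$. Its input frequencies are $O(K+|\xi_4|)$, and it agrees with $C$ on inputs of frequency at most $2^{10}K$. Finally set $P^K=P_{\le16K}$ and
\[
\|g\|_{X_K}=\|g\|_{L^\infty L^2}+\sup_{N\ge2^8K}\sup_h\ka_N^{-1/2}\|g\,u_N^h\|_2 .
\]
This norm is translation invariant and depends only on $|g|$.

\begin{proposition}\label{p:nf}
For each $K$ there is $z^K\in C^1([0,\tau];L^2)$, with frequencies at most $32K$, such that $v^K=P^Ku+z^K$ solves $\cS v^K=P^KC^K(u)+f^K$, where
\begin{equation}\label{nf}
\|z^K\|_{X_K}\le(\ka_Km_K)^{1/2},\qquad\|z^K\|_{3/2}\le\frac{\ka_K}K,\qquad\|f^Kg\|_1\le(\ka_Km_K)^{1/2}\|g\|_{X_K}.
\end{equation}
\end{proposition}

We first record some consequences of \eqref{nf}. Bernstein's inequality and interpolation give
\begin{equation}\label{zp}
\|z^K\|_p\ls\ka_KK^{1-3/p},\qquad\tfrac32\le p\le\infty .
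\end{equation}
Say that a function is of \emph{class $N$} if it is $v^N$ or $P_{\ls N}u$. If $a$ and $a'$ are of classes $N$ and $N'$, then
\begin{equation}\label{class}
\|a\|_{L^\infty L^2}+\|a\|_6+\|v^N\|_{X_N}\lx m_N^{1/2},\qquad\sup_h\|a^h\,\ol{a'}\|_\cB\lx(m_Nm_{N'})^{1/2}.
\end{equation}
Indeed, products of two pieces of $u$ are covered by \eqref{b3}. A product of $z^N$ with a much higher frequency piece of $u$ is covered by the $X_N$ norm. In all other products we place a factor $z$ of top frequency in $L^2$ and the other factor in $L^\infty$.

\begin{proof}[Proof of Proposition~\ref{p:nf}]
Since $u$ is smooth, $z^K=0$ works for all large $K$. We argue by downward induction. In this proof $N,N'\ge2^{12}K$, unless stated otherwise.

\medskip
\emph{Step 1: The construction.} Let $\cV_Ny$ and $T_Ny$ be the forms with symbols $c_N$ and $t_N$, evaluated at $(v^N,\bar v^N,y)$. Put $\cV=\sum\cV_N$, $T=\sum T_N$ and $L=D-iK$. The kernel of $L^{-1}$ is bounded by $e^{-K|x|}$. By \eqref{class},
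\begin{equation}\label{T}
\|T\|_{L^\infty_x\to L^1_x}+\|T\|_{L^\infty_{t,x}\to L^3_{t,x}}+\|T\|_{L^{3/2}_{t,x}\to L^1_{t,x}}\lx\ka_K .
\end{equation}
Hence at each time we can solve
\[
Ly=u+Ty,\qquad\text{with }\ \|y\|_\infty\ls\|L^{-1}u\|_\infty\ls_H\ka_K^{1/2}.
\]
The solution is $C^1$ in time with values in $H^\infty$. We set $z^K=P^KTy$.

\medskip
\emph{Step 2: The bounds for $z^K$.} Let $Y=K^{-1}m_K^{1/2}$. We claim that
\begin{equation}\label{Y}
Y_N:=\sup_h\|P_{>N/8}(\bar v^Ny^h)\|_2\lx\ka_N^{1/2}Y .
\end{equation}
Expand $y=L^{-1}u+\sum L^{-1}T_{N'}y$. By \eqref{class}, the first term contributes
\[
\lx\ka_N^{1/2}\sum_M(M+K)^{-1}m_M^{1/2}\lx\ka_N^{1/2}Y .
\]
For $N'\gtrsim N$ we put $v^N$ in $L^\infty L^2$. By \eqref{supp},
\[
\|L^{-1}T_{N'}y\|_{L^2L^\infty}\le\|T_{N'}y\|_{L^2L^1}\lx N'^{-1}m_{N'}^{1/2}Y_{N'},
\]
so the contribution is $\lx\ka_N^{1/2}\ka_{N'}^{1/2}Y_{N'}$. For $N'\ll N$ only the frequencies $\sim N$ of $v^N$ matter. By Cauchy--Schwarz, $|L^{-1}T_{N'}y|$ is $\lx N'^{-1}m_{N'}^{1/2}\|y\|_\infty$ times an average of translates of $(e^{-2K|\cdot|}*|v^{N'}|^2)^{1/2}$. The bilinear bound in \eqref{class} then gives a contribution $\lx\ka_N^{1/2}\ka_{N'}Y$. Altogether
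\[
Y_N\lx\ka_N^{1/2}\Big(Y+\sum_{N'}\ka_{N'}^{1/4}Y_{N'}\Big).
\]
The last sum is finite. Multiplying by $\ka_N^{1/4}$ and summing shows that it is $\ls Y$, which proves \eqref{Y}.

The last two cases apply equally with $v^N$ replaced by $u_N$, for any $N\ge2^8K$, and the losses then depend only on $N'$. Since $P^KL$ has size $K$, we obtain $\sup_{N,h}\ka_N^{-1/2}\|z^Ku_N^h\|_2\lx K\ka_KY=\ka_Km_K^{1/2}$. Also
\[
\|z^K\|_{L^\infty L^2}\ls K^{1/2}\|Ty\|_{L^\infty L^1}\lx\ka_Km_K^{1/2},\qquad\|z^K\|_{3/2}\lx\sum_NN^{-1}m_N^{1/2}Y_N\lx\ka_K^{3/2}/K .
\]
These imply the first two bounds in \eqref{nf}.

\medskip
\emph{Step 3: The equation.} We have $\cS u=C^K(u)+\cV u+r$, where each term of $r$ contains a factor $z^N$. Placing it in $L^{3/2}$ and the other two factors in $L^6$ gives $\|r\|_1\lx\ka_K^2$. The identity $(\xi_1^2-\xi_2^2+\xi_3^2-\xi_4^2)t_N=(\xi_4-\xi_3)c_N$ means that
\[
[\cS,T]=[L,\cV]+\dot T,
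\]
where $\dot Ty$ is the sum of the forms $t_N$ evaluated at $(\cS v^N,\bar v^N,y)$, minus those evaluated at $(v^N,\ol{\cS v^N},y)$. Define $E$ by
\begin{equation}\label{Edef}
\cS(u+Ty)=C^K(u)+L\cV y+E .
\end{equation}
Using $u=Ly-Ty$ and $\cS y=L^{-1}\cS(u+Ty)$, we find
\begin{equation}\label{Eeq}
E=r+(\dot T+[T,\cV])y+TL^{-1}C^K(u)+TL^{-1}E .
\end{equation}

We check that $\|TL^{-1}C^K(u)\|_1\lx\ka_K^2$. Consider $T_N$ acting on the part of $L^{-1}C^K(u)$ with frequency $M$, where $K\le M\ls N$ and $M=K$ includes all lower frequencies. This is a quintic form of size $\lx(NM)^{-1}$. If $M\ll N$, both factors $v^N$ have frequency $\sim N$. Two bilinear bounds and Bernstein's inequality then give $\lx\ka_N\ka_M^{3/2}M/N$. If $M\sim N$, then by \eqref{supp} the five input frequencies cannot all lie within $N/100$ of each other. After a partition of unity, one bilinear bound and three $L^6$ bounds give $\lx\ka_N^{5/2}$.

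\medskip
\emph{Step 4: The null structure.} We claim that, up to an error of $L^1$ norm $\lx\ka_K^2$, the function $(\dot T+[T,\cV])y$ is a sum over $N,N'$ of boundedly many quintic forms in $(a_1,\bar a_2,a_3,\bar a_4,y)$ with the following properties. We denote the input frequencies by $\xi_1,\dots,\xi_4,\eta$ and the output frequency by $\zeta$.
\begin{enumerate}[label=(\alph*)]
\item $a_1,a_2$ are of class $N$, and $a_3,a_4$ are of class $N'$.
\item The symbol is $\xi_i-\xi_j$, with $i$ odd and $j$ even, times a symbol of size $\lx(NN')^{-1}$.
\item One specified factor of class $N$ has frequency at least $N/8$.
\item $|\eta|\ls N'$. Among $y$ and the factors of class $N'$, a specified conjugated factor and a specified unconjugated one have frequencies $\gtrsim N'$ apart.
\end{enumerate}

For the commutator, let $\eta'=\xi_3-\xi_4+\eta$. The symbol of $T_N\cV_{N'}-\cV_NT_{N'}$ is
\[
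2t_N(\xi_1,\xi_2,\eta')\,t_{N'}(\xi_3,\xi_4,\eta)\,\big[(\xi_3-\eta')-(\xi_1-\zeta)\big],
\]
and the bracket equals $\xi_3-\xi_2$. Properties (c) and (d) follow from \eqref{supp}.

In $\dot T$ we substitute the equation for $v^N$. By \eqref{nf} and \eqref{class}, the terms containing $f^N$ have $L^1$ norm $\lx\ka_N^{3/2}\|y\|_\infty$. In the other terms we replace $v^N$ by $u$, which by \eqref{zp} with $p=2$ costs $\lx\ka_N^{5/2}\|y\|_\infty$. What remains has $N'=N$ and symbol
\[
t_N(\xi_1-\xi_2+\xi_3,\xi_4,\eta)\,c^N(\xi_1,\xi_2,\xi_3)-t_N(\xi_1,\xi_2-\xi_3+\xi_4,\eta)\,\ol{c^N}(\xi_2,\xi_3,\xi_4),
\]
where $c^N$ is the symbol of $C^N$. Where $\xi_1,\dots,\xi_4$ have diameter $\gtrsim N$, we obtain (b) by writing $1$ as a combination of the differences $\xi_i-\xi_{i+1}$ with coefficients of size $N^{-1}$. Where their diameter is $\ll N$, all four have modulus $\sim N$. Treating $\zeta$ as an independent variable, the symbol is then smooth on the scale $N$ in $\xi_1,\dots,\xi_4$. It vanishes when these coincide, because $c$ is real on the diagonal, so Taylor's formula gives (b). Finally, (c) and (d) follow from \eqref{supp} after a partition of unity on the scale $N$.

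\medskip
\emph{Step 5: The bound for $f^K$.} Take one of the forms of Step 4. Let $d=\xi_i-\xi_j$, and let $d'$ be the analogous difference for the other pair, so that
\begin{equation}\label{dd}
d+d'=(\zeta-iK)-(\eta-iK).
\end{equation}
We decompose dyadically in $\la d\ra$ and $\la d'\ra$, which costs only logarithms. There are three cases.
\begin{itemize}
\item If $|d'|\gtrsim\la d\ra$, we use the $\cB$ bound for both pairs. The $L^1$ norm is $\lx\ka_N\ka_{N'}\|y\|_\infty$.
\item If $|d|+|d'|\ls1$, we write $d=(\zeta-iK)\frac d{\zeta-iK}$.
\item If $|d|\gg\la d'\ra$, we write $d=(d+d')\frac d{d+d'}$ and use \eqref{dd}. The term with $\eta-iK$ is a form of size $\lx(NN')^{-1}$ whose last argument is $Ly=u+Ty$. For $u$ we use (d), one bilinear bound and three $L^6$ bounds. For $Ty$ we use the $L^3$ bound in \eqref{T} and four $L^6$ bounds. Both have $L^1$ norm $\lx\ka_N\ka_{N'}\ka_K^{1/2}$.
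\end{itemize}
Consequently $(\dot T+[T,\cV])y=E_1+LE_2$, where $\|E_1\|_1\lx\ka_K^2$, and $E_2$ is a sum of forms of size $\lx(NN')^{-1}$ satisfying (a) and (c). In particular $\|E_2\|_{3/2}\lx\ka_K^2$. Equation \eqref{Eeq} becomes
\[
(1-TL^{-1})(E-LE_2)=r+E_1+TE_2+TL^{-1}C^K(u),
\]
and \eqref{T} yields $\|E-LE_2\|_1\lx\ka_K^2$.

By \eqref{Edef}, $f^K=P^K(L\cV y+E)$. We test this against $g$ with $\|g\|_{X_K}\ls1$, which we may take to have frequency $\ls K$. Then $\|g\|_\infty\ls K^{1/2}$. Moreover, by \eqref{zp}, $\|g^hP_{>N/16}a\|_2\ls\ka_N^{1/2}$ for $a$ of class $N$. The contributions of $E-LE_2$, $L\cV y$ and $LE_2$ are therefore, respectively,
\[
\lx K^{1/2}\ka_K^2,\qquad\lx K\sum_N\ka_N^{1/2}Y_N,\qquad\lx K\sum_{N,N'}\frac{\ka_N^{1/2}m_N^{1/2}m_{N'}}{NN'}\|y\|_\infty .
\]
All three are $\lx\ka_Km_K^{1/2}$. Since the $X_K$ norm depends only on $|g|$, the last bound in \eqref{nf} follows.
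\end{proof}

\section{Energy estimates and transversal interactions}\label{s:en}

A \emph{$K$-window} is an interval $W$ of length $\theta K$ whose center $\xi_0$ satisfies $K\le\la\xi_0\ra<2K$. Here $\theta$ is a small constant, of which we use finitely many values. A \emph{cutoff} to $W$ is a real bump function adapted to $W$. Let $\omega$ be such a cutoff. Let $\tilde\omega$ be a real bump function on the scale $K$, equal to $1$ on $10W$ and supported in $|\xi-\xi_0|\le K/4$.

\begin{lemma}\label{l:win}
The functions $a=\omega(D)v^K$ and $V=\tilde\omega(D)v^K$ satisfy
\[
\cS a=\omega(D)C(V)+f,\qquad\sup_h\|fa^h\|_1\lx\ka_K^{1/2}m_K .
\]
\end{lemma}

\begin{proof}
The term $\omega(D)f^K$ is covered by \eqref{nf}. Replacing $C(\tilde\omega(D)u)$ by $C(V)$ costs $\lx\|z^K\|_2m_K^{3/2}\ls\ka_K^{3/2}m_K$. There remains $\omega(D)[C^K(u)-C(\tilde\omega(D)u)]$, whose symbol vanishes when $\xi_1,\xi_3\in4W$. By a partition of unity and symmetry we may assume that $\xi_3\notin2W$. Then the third factor is separated in frequency from $a$, and $|\xi_1-\xi_2|=|\xi_3-\xi_4|\gtrsim K$. Two bilinear bounds give $\lx K^{-1}m_K^2$.
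\end{proof}

Now choose $\tilde\omega$ supported in $20W$, so that the lemma also applies to $V$. We have
\[
\p_t|a|^2+2\p_x\Im(\bar aa_x)=2\Im(\bar a\,\omega(D)C(V))+2\Im(\bar af).
\]
The first term on the right is a quartic form in $V$ whose symbol vanishes on the diagonal. Lemma~\ref{l:div} with $\nu=K$ gives a corrected density and flux such that
\begin{gather}
\p_t\rho_a+\p_xj_a=e_a,\qquad\|e_a\|_1\lx\ka_K^{1/2}m_K,\label{df}\\
\big|\rho_a-|a|^2\big|+K^{-1}\big|j_a-2\Im(\bar aa_x)\big|\ls K^{-2}(\phi_K*|V|^2)^2\ls_H\ka_K\,\phi_K*|V|^2 .\label{corr}
\end{gather}
Here $E(V)$ is estimated by two bilinear bounds, and $dB(V)[i\cS V]$ by Lemma~\ref{l:win} together with the $L^6$ and $L^\infty$ bounds for $V$.

Integrating \eqref{df} gives $\|a\|_{L^\infty L^2}^2\ls m_K$. In view of \eqref{nf} this improves \eqref{b1} to
\begin{equation}\label{b1+}
\|u_N\|_{L^\infty L^2}^2\ls m_N .
\end{equation}

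\begin{proposition}\label{p:tr}
Let $K\le N$, and let $\omega,\omega'$ be cutoffs to an $N$-window and a $K$-window at distance $\gtrsim N$ from each other. Then
\[
N\sup_h\|\omega(D)u\cdot\omega'(D)u^h\|_2^2\ls m_Nm_K .
\]
\end{proposition}

\begin{proof}
By \eqref{nf} and \eqref{zp} we may replace the two factors by $a=\omega(D)v^N$ and $g=\omega'(D)(v^K)^h$. By \eqref{df},
\begin{equation}\label{mm}
\frac d{dt}\iint_{x>y}\rho_a(x)\rho_g(y)=\int(j_a\rho_g-\rho_aj_g)\,dx+\iint_{x>y}\big(e_a(x)\rho_g(y)+\rho_a(x)e_g(y)\big).
\end{equation}
The boundary terms and the time integral of the last term are $O(m_Nm_K)$. The quartic part of the middle term is $2\Im\int\ol{a\bar g}\,\p_x(a\bar g)\,dx$. The frequencies of $a\bar g$ have one sign and size $\sim N$, so this has one sign and size $\sim N\|ag\|_{L^2}^2$. The corrections contribute $\ls_H\ka_Km_Nm_K$. For $K\sim N$ this follows from the first bound in \eqref{corr} and six $L^6$ bounds. For $K\ll N$ it follows from the second bound in \eqref{corr}, together with \eqref{b3}, \eqref{nf} and \eqref{zp}.
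\end{proof}

\section{Interaction Morawetz identities with a spectral parameter}\label{s:ric}

\subsection{The Riccati equation}
Let $q\in L^2\cap L^\infty$ and $z=\nu-i\xi$, with $\nu>0$ and $\xi\in\R$. We define $w=w(x;z)$ by
\begin{equation}\label{ric}
w_x=-zw+q-\bar qw^2,\qquad w(-\infty)=0 .
\end{equation}
This is the Weyl function $\varphi_1/\varphi_2$ of the system $\p_x\varphi_1=-z\varphi_1+q\varphi_2$, $\p_x\varphi_2=\bar q\varphi_1$, along which $|\varphi_2|^2-|\varphi_1|^2$ is nondecreasing. It is holomorphic in $z$, and
\[
|w|<1,\qquad|w(x)|\le\int_0^\infty e^{-\nu y}|q(x-y)|\,dy .
\]
Its linear part $w_1=(\p_x+z)^{-1}q$ selects the frequencies within $\nu$ of $\xi$. We define
\[
n=\frac{\nu|w|^2}{1-|w|^2},\quad G=\log\Big(1+\frac n\nu\Big),\quad\psi=(\nu+n)w,\quad\bar qw=\gamma-ip,\quad k=\gamma-n,\quad\Theta=\int_{-\infty}^x\bar qw,
\]
with $\gamma,p$ real. From \eqref{ric},
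\begin{equation}\label{G}
G_x=2k,\qquad n_x=2(\nu+n)k,\qquad\Re\Theta=\int_{-\infty}^xn+\tfrac12G,\qquad|w|^2\le G\le n/\nu .
\end{equation}

\begin{lemma}\label{l:avg}
We have $\|w(x)\|_{L^2_\xi}^2\ls\nu^{-1}\phi_\nu*|q|^2(x)$. If $\nu\le1$ and $Z$ is an interval of length $O(1)$, then
\[
\int_Z\sup_x|\Theta|\,d\xi\ls\log^3(2/\nu)\,\|q\|_{L^2}^2 .
\]
\end{lemma}

\begin{proof}
For an interval $I$, let $\Theta_I$ be the value at $+\infty$ of $\Theta$ for the potential $q1_I$, and let $m_I=\int_I|q|^2$. This is a holomorphic function of $z$ with nonnegative real part, and $|\Theta_I|\le m_I/\nu$. As $z=\nu\to\infty$ we have $\nu w\to q$ in $L^2$, so $\nu\Theta_I\to m_I$. By Herglotz's theorem, $\Theta_I=\int(z+i\eta)^{-1}d\mu(\eta)$ for a positive measure $\mu$ of mass $m_I$. This gives the classical trace formula and a bound for the modulus:
\begin{equation}\label{trace}
\int_\R\Re\Theta_I\,d\xi=\pi m_I,\qquad\int_Z|\Theta_I|\,d\xi\ls\log(2/\nu)\,m_I .
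\end{equation}
Since $G_x\le2\gamma-2\nu G$, we have $G(x)\le4\nu\int_0^\infty e^{-2\nu y}\Re(\Theta(x)-\Theta(x-y))\,dy$. Integrating in $\xi$ proves the first claim.

For the second claim we show that
\begin{equation}\label{sub}
|\Theta(x_1)|^{1/2}\le|\Theta(x_0)|^{1/2}+|\Theta_I|^{1/2},\qquad I=[x_0,x_1].
\end{equation}
The solution of the linear system with $\varphi(x_0)=(\alpha,1)$ has $\varphi_2(x_1)=e^{\Theta_I}(1+r\alpha)$ for some $r$. Monotonicity gives $|\varphi_2(x_1)|^2\ge1-|\alpha|^2$ for all $|\alpha|<1$. Hence $|r|<1$, and the choice $\alpha=-\bar r$ gives $-\log(1-|r|^2)\le2|\Theta_I|$. Now take $\alpha=w(x_0)$, for which $-\log(1-|\alpha|^2)\le2|\Theta(x_0)|$. We have $\Theta(x_1)=\Theta(x_0)+\Theta_I+\log(1+r\alpha)$. Cauchy--Schwarz in the power series bounds the last term by $2|\Theta(x_0)|^{1/2}|\Theta_I|^{1/2}$, which is \eqref{sub}.

We conclude by the Rademacher--Menshov argument, bisecting by mass as in \cite{CK}. Bisect $\R$ repeatedly into intervals of equal mass, through $l\sim\log(2/\nu)$ generations, with $2^{-l}\le\nu$. Each half-line is a union of at most $l$ of these intervals and a remainder $I$ with $|\Theta_I|\le m_I/\nu\le\|q\|_{L^2}^2$. By \eqref{sub}, $\sup_x|\Theta|\ls l\sum_I|\Theta_I|+\|q\|_{L^2}^2$, where the sum runs over all intervals of the bisection. Now use \eqref{trace}.
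\end{proof}

In pointwise computations for a fixed $\xi$ we multiply $q$ and $w$ by $e^{-i\xi x}$, and so reduce to $\xi=0$. A prime denotes the $x$-derivative after this reduction, and frequency projections are then centered at $\xi$.

\begin{lemma}\label{l:pt}
Suppose that $|q|\ls b$, where $\sM b\ls b$ and $\sM(b^2)\ls b^2$. Then
\begin{equation}\label{basic}
|\psi|+|w'|\ls b,\qquad|\psi'|\ls b(\nu+b),\qquad n\ls b^2/\nu,\qquad\nu|w-w_1|+|(w-w_1)'|\ls\nu^{-2}\sM(b^3).
\end{equation}
Suppose in addition that $q$ has frequency $O(1)$, that $\nu\le1$, and that $\nu\le\lambda\ls1$ or $\lambda=\infty$. Put
\[
\beta_\lambda=\sum_{\nu\le\mu\le1}\phi_\mu*|P_{\le\lambda}q|+\frac{b(\nu+b)}\lambda .
\]
Then $|\psi|\ls\beta_\lambda$ and $\nu|w|\ls\phi_\nu*\beta_\lambda+\nu b/\lambda$.
\end{lemma}

\begin{proof}
By \eqref{G}, $\big(\frac1{\nu+n}\big)'=2-\frac{2(\nu+\gamma)}{\nu+n}$. Therefore
\begin{equation}\label{nid}
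\frac1{\nu+n(x)}=2\int_0^\infty\exp\Big(-2\nu y-2\int_{x-y}^x\gamma\Big)dy .
\end{equation}
As $|\gamma|\le|q|$, this gives $n\ls\nu+b$. Since also $\nu|w|\ls b$, we get $|\psi|+|w'|\ls b$. The rest of \eqref{basic} follows from the identities $\psi'=(\nu+2n)(q-\psi)$, $n=|\psi||w|$ and $(\p_x+\nu)(w-w_1)=-\bar qw^2$, except that in the first of these a term $2ip\psi$ of size $O(b^2)$ has to be added on the right.

Next write $q=q_1+Q'$ with $q_1=P_{\le\lambda}q$, so that $|Q|\ls\lambda^{-1}\phi_\lambda*|q|\ls b/\lambda$. The function $\tilde w=w-Q+\bar Qw^2$ satisfies
\[
\tilde w'=-\nu w+q_1-\bar q_1w^2+2\bar Qww' .
\]
Thus $|\tilde w'+\nu\tilde w|\ls\beta_\lambda$, which gives the bound for $\nu|w|$. The same equation shows that $\nu|w|\ls\beta_\lambda$.

It remains to prove that $n(x)\ls\nu+\beta_\lambda(x)$. This is clear if $b(x)\ge\lambda$. Otherwise let $0<y\le(\nu+\beta_\lambda(x))^{-1}$. Then $|Q(x-y)|^2\ls\lambda^{-2}(1+\lambda y)b(x)^2\ls1$, and
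\[
\int_{x-y}^x\bar qw=\big[\bar Qw\big]_{x-y}^x+\int_{x-y}^x(\bar q_1w-\bar Qw')=O(1+y\beta_\lambda(x))=O(1).
\]
The claim now follows from \eqref{nid}.
\end{proof}

\subsection{Density-flux identities}
Let $q$ be $C^1$ in time with values in $H^\infty$, and write
\[
q_t=iq_{xx}-2i|q|^2q+\dot q .
\]
By Galilean invariance we first take $\xi=0$. Differentiating \eqref{ric} shows that
\[
\dot w:=w_t-\big(iq'+i\bar q'w^2-2i|q|^2w-i\nu w'\big)
\]
is the bounded solution of
\begin{equation}\label{lin}
\dot w'=-(\nu+2\bar qw)\dot w+\dot q-\ol{\dot q}w^2 .
\end{equation}
If $\dot q=0$, then $\dot w=0$. With $\varrho=\bar qw$, a direct computation then gives
\[
\varrho_t=i\p_x(2|q|^2-\varrho'-2\nu\varrho-\varrho^2),\qquad G_t=-2p'-4kp .
\]
Returning to general $\xi$ and $\dot q$, and writing $D_\xi=\p_t+2\xi\p_x$, we obtain
\begin{equation}\label{cons}
D_\xi n+\p_xj_n=\dot n,\qquad D_\xi p+\p_xj_p=\dot p .
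\end{equation}
Here $\dot n,\dot p$ are the variations of $n,p$ in the direction $(\dot q,\dot w)$, and
\begin{equation}\label{flux}
\begin{aligned}
j_n&=2(\nu+n)p,\\
j_p&=2|q|^2-\gamma_x-2\nu\gamma-\gamma^2+p^2=-k_x+n^2+k^2+3p^2+2\nu\frac{k^2+p^2}n .
\end{aligned}
\end{equation}
The last equality uses \eqref{G} and $|q|^2=(\gamma^2+p^2)(1+\nu/n)$. Almost everywhere on $\{w=0\}$ we have $q=0$, and quotients by $n$ are read there as zero.

\subsection{The interaction functional}
Define
\[
I^h(q)=\iint_{x>y}\big(p(x)n^h(y)-n(x)p^h(y)\big)\,dx\,dy,\qquad\mathbf I^h=I^h+I^0 .
\]
If $\dot q=0$, then \eqref{cons} gives $\frac d{dt}\mathbf I^h=\mathbf J^h:=J^h+J^0$, where
\[
J^h=\int\big(j_pn^h+j_p^hn-j_np^h-j_n^hp\big)\,dx .
\]

\begin{proposition}\label{p:pos}
For all $q\in H^\infty$, $z$ and $h$,
\[
\mathbf J^h\gtrsim\int\nu|\p_x(w\bar w^h)|^2+n^3\,dx .
\]
\end{proposition}

\begin{proof}
Let a tilde denote translation by $h$. Insert \eqref{flux}, and integrate the terms $k_x$ by parts using \eqref{G}. This gives
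\begin{multline*}
J^h=\int2\nu\frac{(\tilde nk+n\tilde k)^2+(\tilde np-n\tilde p)^2}{n\tilde n}+n\tilde n(n+\tilde n)\,dx\\
+\int\tilde n(k^2+3p^2)+n(\tilde k^2+3\tilde p^2)+2(n+\tilde n)(k\tilde k-p\tilde p)\,dx .
\end{multline*}
In particular $J^0=\int8\nu k^2+2n^3+6nk^2+2np^2$. Completing squares, the second line is at least $-2\int n(k^2+p^2/3)\ge-J^0/3$. So $\mathbf J^h$ controls both $J^0$ and the first line. By \eqref{ric}, $w'/w=\nu(k+ip)/n+2ip$. Hence
\[
\p_x(w\ol{\tilde w})=w\ol{\tilde w}\Big(\nu\,\frac{(\tilde nk+n\tilde k)+i(\tilde np-n\tilde p)}{n\tilde n}+2i(p-\tilde p)\Big).
\]
Since $|w|^2\le\min(1,n/\nu)$, the result follows.
\end{proof}

Monotonicity also lets us bound the functional without losing a logarithm.

\begin{proposition}\label{p:I}
For all $q\in H^\infty$,
\[
\sum_\nu\nu\int_\R\sup_h|\mathbf I^h(q)|\,d\xi\ls\|q\|_{L^2}^4 .
\]
\end{proposition}

\begin{proof}
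Let $I_1^h$ be obtained from $I^h$ by replacing $n,p$ with $\nu|w_1|^2$ and $\Im(\bar w_1w_1')$. This is $\nu$ times the classical interaction functional of $w_1$ and $w_1^h$. It is nondecreasing under the free flow \cite[Theorem 2.2]{PV}. By the large time asymptotics of free waves, its limits as $t\to\pm\infty$ are $\nu\iint_{\pm(\eta-\eta')>0}(\eta-\eta')|\hat w_1(\eta)|^2|\hat w_1(\eta')|^2$. Hence
\[
|I_1^h(q)|\le\nu\iint\frac{|\eta-\eta'|\,|\hat q(\eta)|^2|\hat q(\eta')|^2}{(\nu^2+(\eta-\xi)^2)(\nu^2+(\eta'-\xi)^2)}\,d\eta\,d\eta' .
\]
Applying $\nu\int d\xi$ produces the kernel $2\pi\nu|\eta-\eta'|/(4\nu^2+(\eta-\eta')^2)$, whose dyadic sum is bounded. So the proposition holds for $I_1^h$.

Now evolve $q$ by the exact cubic NLS. The solution is bounded in $H^1$ and lies in $L^6_{t,x}$ by \cite{PV,CGT}. Hence $\|q(t)\|_{L^\infty}\to0$ along some sequences $t\to\pm\infty$. Along them $\|w-w_1\|_{L^2}+\|w\|_{L^\infty}\to0$, so $I^h-I_1^h\to0$, uniformly in $h$ and $\xi$ for fixed $\nu$. By Proposition~\ref{p:pos}, $\mathbf I^h(q)$ lies between the values at these times. Since the mass is conserved, we obtain the claim for finitely many $\nu$ and bounded $\xi$, with a uniform constant. This suffices.
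\end{proof}

\section{The Morawetz estimate for the general flow}\label{s:pert}

\subsection{The setting}
Fix $\xi_0$, and $K$ with $K\le\la\xi_0\ra<2K$. Let $\Lambda$ be a large absolute dyadic constant and $\ell=\Lambda^{-5}K$. We apply the Galilean transformation taking $\xi_0$ to $0$, followed by the scaling $v\mapsto\ell^{-1}v(t/\ell^2,x/\ell)$. Let $v$ be the image of $v^K$, and set
\[
q_0=P_{\le1}v,\quad q=P_{\le\Lambda^2}v,\quad V=P_{\le\Lambda^3}v,\quad\tilde V=P_{\le\Lambda^4}v,\qquad m=m_K/\ell,\quad\nu_0=\ka_K/\ell .
\]
Thus $\nu_0\le m\sim\ka_K$, and $\lx$ absorbs powers of $\log(1/\nu_0)$. We write $\Psi=\Psi_{\nu_0}$ and $Z=[-\Lambda,\Lambda]$. On the relevant frequencies the new symbol $c$ is uniformly smooth. Lemma~\ref{l:win} gives
\begin{equation}\label{qeq}
\cS q=2|q|^2q+F+f,\qquad\cS V=P_{\le\Lambda^3}C(\tilde V)+\tilde f,\qquad\sup_h\big(\|fq^h\|_1+\|\tilde fV^h\|_1\big)\lx m^{3/2}.
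\end{equation}
Here $F=P_{\le\Lambda^2}C(V)-2|q|^2q$ is a cubic form in $V$. Its symbol is real on the diagonal, and vanishes there for frequencies in $[-\Lambda^2,\Lambda^2]$. We split
\[
F=F_1+F_2,\qquad F_1=P_{\le\Lambda^2/4}F .
\]
By Taylor's formula, $F_1$ is a superposition, with Schwartz kernel, of the null forms $\p_x(V^{h_1}\bar V^{h_2})V^{h_3}$.

Let $b=(\sM|\tilde V|^4)^{1/4}$. By the Coifman--Rochberg theorem \cite{CR}, $\sM(b^j)\ls b^j$ for $j=1,2,3$. Since $\tilde V$ has bounded frequency, we also have $b(x+y)\ls\la y\ra b(x)$. From \eqref{b2}, \eqref{b3}, \eqref{b1+}, \eqref{zp} and the maximal theorem,
\begin{equation}\label{bb}
\|\tilde V\|_{L^\infty L^2}^2\ls m,\qquad\iint\Psi(b)+[V,V]_{\nu_0}^2\ls Hm^2,\qquad\|b\|_6^6\ls_Hm^3 .
\end{equation}
When a translation $h$ is in play, we replace $b$ by $b+b^h+b^{-h}$, which has the same properties. All objects of Section~\ref{s:ric} now refer to this $q$.

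\begin{proposition}\label{p:mor}
With a constant independent of $H$,
\[
\sum_{\nu_0\le\nu\le1}\sup_h\int_Z\iint\nu^2|\p_x(w\bar w^h)|^2+\nu n^3\,dx\,dt\,d\xi\ls m^2 .
\]
\end{proposition}

Fix $\nu\in[\nu_0,1]$. We must estimate $\dot n$ and $\dot p$, for $\dot q=-i(F+f)$, against the weights which arise in $\mathbf I^h$. We call a weight $\Sigma=S_1+iS_2$, a function of $(t,x,\xi)$, \emph{admissible} if for some $S^*(t,\xi)$
\begin{equation}\label{adm}
\begin{gathered}
|\Sigma|+\|S_2'\|_{L^1_x}\ls S^*,\qquad|S_2'|\ls(\nu+b)S^*,\qquad\int_ZS^*\,d\xi\lx m,\\
\|\Sigma'\|_{L^2(Z)}\ls\nu^{-1/2}b^2,\qquad\|S_2'\|_{L^1(Z)}\lx b^2+mb^2/\nu .
\end{gathered}
\end{equation}
The weights are not modulated, so for them a prime is simply $\p_x$. We write $\tilde\Sigma=\tilde S_1+i\tilde S_2=P_{\le\nu}\Sigma$. Below, the $\xi$-integral is always taken first, against majorants which do not depend on $\xi$.

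\subsection{The gradient}
Let $\alpha=2\nu^{-1}(\nu+n)\bar\psi$, so that $\dot n=\Re(\alpha\dot w)$. By \eqref{ric} and \eqref{lin},
\[
(\bar\psi\dot w)'=\nu(\bar q-\alpha)\dot w+\bar\psi(\dot q-\ol{\dot q}w^2).
\]
Inserting this in $\dot p=\Im(\bar w\dot q-\bar q\dot w)$ gives $\nu\dot p=\Im\big(2\bar\psi\dot q-\nu\alpha\dot w-(\bar\psi\dot w)'\big)$. We solve \eqref{lin} and use Fubini's theorem to obtain
\begin{equation}\label{grad}
\nu\int(S_1\dot n+S_2\dot p)\,dx=\Im\int(F+f)\ol{\cG}\,dx,\qquad\cG=2iS_2\psi+\ol{\cH}-\cH w^2,
\end{equation}
where
\[
\cH(y)=\int_y^\infty\big(2(\nu+n)\Sigma-iS_2'\big)\bar\psi\,(x)\exp\Big(-\int_y^x(\nu+2\bar qw)\Big)dx .
\]
The linear models of $\cH$ and $\cG$ are $\cH_0=2\nu^2\tilde\Sigma\,(\nu-\p_x)^{-1}\bar w_1$ and
\[
\cG_0=2i\nu\tilde S_2w_1+\ol{\cH_0}=2\tilde S_1\,l_1(D)q+2\tilde S_2\,l_2(D)q,\qquad l_1(\eta)=\frac{\nu^2}{\nu^2+\eta^2},\quad l_2(\eta)=\frac{\nu\eta}{\nu^2+\eta^2}.
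\]
Set $g=\cG-\cG_0$ and $e=\min(b^2,b^3/\nu)+b^3/m$. Then $\sM e\ls e$, and by \eqref{bb},
\begin{equation}\label{e}
\iint b^3e\lx m^2 .
\end{equation}

\begin{lemma}\label{l:g}
For admissible weights, and $\lambda$ as in Lemma~\ref{l:pt},
\[
|\cG|+|g|\lx S^*\min(b,\beta_\lambda),\qquad\int_Z(\nu|g|+|g'|)\,d\xi\lx m\,e .
\]
\end{lemma}

\begin{proof}
By \eqref{G}, the exponential in $\cH$ has modulus $\frac{\nu+n(y)}{\nu+n(x)}\exp(-\int_y^x(\nu+2n))$. Thus
\[
|\cH(y)|\ls(\nu+n(y))\int_y^\infty\big(S^*|\psi|+|S_2'||w|\big)\,e^{-\int_y^x(\nu+2n)}\,dx .
\]
Since $|\psi|\le\nu+n$, the integral is $O(S^*)$. So the prefactor $n(y)\le|\psi(y)|$ contributes $O(S^*\beta_\lambda)$. For the prefactor $\nu$ we insert the two bounds of Lemma~\ref{l:pt}. The function $\phi_\nu*\beta_\lambda$ varies slowly on the scale $1/\nu$, and we pair it with $\|S_2'\|_{L^1}$. We pair $\nu b/\lambda$ with the pointwise bound for $S_2'$. As $\phi_\nu*\beta_\lambda\lx\beta_\lambda$, we get $|\cH|+|\cG|\lx S^*\beta_\lambda$. The kernels of $l_j(D)$ are $O(\phi_\nu)$, and $\eta l_1=\nu l_2$, $\eta l_2=\nu(1-l_1)$. Writing $q=q_1+Q'$ as before, we see that $\cG_0$ obeys the same bound. Since $\beta_\infty\lx b$, the first claim follows.

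For the second claim let $g_1=g-\ol{\cH-\cH_0}=2i(S_2\psi-\nu\tilde S_2w_1)-\cH w^2$. We have
\[
(\nu-\p_x)(\cH-\cH_0)=2\nu\Sigma\,\ol{(\psi-\nu w_1)}+(2n\Sigma-iS_2')\bar\psi-2\bar qw\cH+2\nu^2\big((\Sigma-\tilde\Sigma)\bar w_1+\tilde\Sigma'(\nu-\p_x)^{-1}\bar w_1\big).
\]
Let $X$ be the modulus of this expression plus $\nu|g_1|+|g_1'|$. Where $b\ge\nu$, \eqref{basic} and \eqref{adm} give $X\lx S^*b^2$. Where $b\le\nu$ we use \eqref{basic} together with
\[
\psi-\nu w_1=nw+\nu(w-w_1),\qquad\nu|\Sigma-\tilde\Sigma|+|\tilde\Sigma'|\ls\phi_\nu*|\Sigma'|,
\]
and the analogous bound for $S_2$. This gives
\[
X\lx S^*b^3/\nu+b\big(|S_2'|+\phi_\nu*|S_2'|\big)+\nu\,(\phi_\nu*|\Sigma'|)\big(|w_1|+\phi_\nu*|w_1|\big).
\]
By Plancherel's theorem, $\|w_1\|_{L^2_\xi}\ls\nu^{-1/2}b$. So \eqref{adm} yields $\int_ZX\,d\xi\lx me$ at every point. We conclude by inverting $\nu-\p_x$ and using $\sM e\ls e$.
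\end{proof}

\subsection{The higher order terms}

\begin{lemma}\label{l:hi}
For admissible weights,
\[
\int_Z\Big|\iint f\ol{\cG}\Big|+\Big|\iint F\bar g\Big|\,d\xi\lx m^{5/2}.
\]
\end{lemma}

\begin{proof}
For the first term we use Lemma~\ref{l:g} with $\lambda=\infty$, and \eqref{qeq}.

The frequencies of $F_2$ are at distance $\ge2$ from $\xi$. We may therefore replace $g$ by $P_{>1}g=O(\phi_1*|g'|)$. Since $|F_2|\ls b^3$, \eqref{e} gives a contribution $\lx m^3$.

For $F_1$ it suffices to treat $\p_xR\cdot V$ with $R=V^{h_1}\bar V^{h_2}$, since the translation $h_3$ costs only a power of $\la h_3\ra$. The part $\p_xP_{\le16\nu}R\cdot V$ is $O(\nu b^3)$, and is again handled by \eqref{e}. For $32\nu\le\lambda\ls1$ let $U=\p_xP_\lambda R$, so that $\|U\|_2\lx\lambda^{1/2}m$. We split $V=P_{\le\lambda/8}V+P_{>\lambda/8}V$.

For the first piece, $g$ may be replaced by $P_{>\lambda/8}g$. By Lemma~\ref{l:g},
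\[
\int_Z|P_{>\lambda/8}g|\,d\xi\lx m\min(b,e/\lambda)\le m(be/\lambda)^{1/2}.
\]
The contribution is therefore
\begin{equation}\label{Ub}
\lx m\iint|U|\,b\,(be/\lambda)^{1/2}\lx m^3 .
\end{equation}

For the second piece let $q_1=P_{\le\lambda/32}q$. By Lemma~\ref{l:g},
\[
|g|\lx S^*\sum_{\nu\le\mu\le1}\phi_\mu*|q_1|+\min\big(|g|,S^*b(\nu+b)/\lambda\big).
\]
The $\xi$-integral of the last term is $\lx m\min(b,e/\nu,b(\nu+b)/\lambda)\ls m(be/\lambda)^{1/2}$, as one checks separately for $b\le\nu$ and $b\ge\nu$. So this term is covered by \eqref{Ub}. Finally, the product $P_{>\lambda/8}V\cdot\bar q_1^y$ has frequency at least $\lambda/16$. Its modulus is thus bounded by an average of the functions $|P_{>\lambda/32}(V^{y_1}\bar q^{y+y_2})|$, against a measure independent of $\xi$. This majorant has $L^2$ norm $\lx\lambda^{-1/2}m$, and the contribution is once more $\lx m^3$. There are only logarithmically many $\lambda$.
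\end{proof}

\subsection{The quartic terms}
We have $\Im(F\ol{\cG_0})=\tilde S_1\cQ_1+\tilde S_2\cQ_2$, where, undoing the modulation,
\[
\cQ_j=2\Im\big(F\,\ol{l_j(D-\xi)q}\big).
\]
These terms require corrections, which we switch off where the density exceeds $\nu^2$.

Cover the relevant frequencies by $O(1/\nu)$ boundedly overlapping intervals $J$ of length $\sim\nu$. Let $V_J$ be a smooth frequency localization of $V$ to $3J$, with symbol $1$ on $2J$. Put
\[
\rho_J=\phi_\nu*|V_J|^2,\qquad\omega_J=\frac{\nu^2}{\nu+|\xi-\xi_J|},\qquad\sigma=\nu^{-3}\sum_J\omega_J\min(\rho_J,\nu^2)^2 .
\]
Then $\sum_J\omega_J\lx\nu$, $\rho_J\ls\nu m$, and, by Bessel's inequality, $\sum_J\rho_J\ls\phi_\nu*|V|^2\ls b^2$. Also $|V_J(x+y)|^2+\rho_J(x+y)\ls\la\nu y\ra^4\rho_J(x)$. It follows that
\begin{equation}\label{sig}
\begin{gathered}
\|\sigma\|_{L^\infty_x}\ls\nu\|\sigma\|_{L^1_x}\ls m^2,\qquad\int_Z\|\sigma\|_{L^1_x}\,d\xi\lx m^2,\\
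\|\sigma\|_{L^2(Z)}\ls b^2,\qquad\|\sigma\|_{L^1(Z)}\lx\min(b^2,b^4/\nu).
\end{gathered}
\end{equation}

\begin{lemma}\label{l:qu}
There are real functions $B_1,B_2$ with $|B_j|+\nu^{-1}|\p_xB_j|\ls\sigma$ such that, for all admissible weights,
\[
\int_Z\Big|\iint\big(\tilde S_j\cQ_j-\nu S_jD_\xi B_j\big)\,dx\,dt\Big|\,d\xi\lx m^{5/2}.
\]
\end{lemma}

\begin{proof}
Any part of $\cQ_j$ which has a majorant independent of $\xi$, with $L^1$ norm $\lx m^{3/2}$, may be discarded.

Since $\tilde S_j$ has frequency at most $2\nu$, we may restrict to $|\xi_1-\xi_2+\xi_3-\xi_4|\ls\nu$. In the term with $F_2$ we may then replace $l_j(D-\xi)$ by $P_{>2\Lambda}l_j(D-\xi)$, whose symbol is $\nu$ times a uniformly smooth real function. The resulting imaginary part has a symbol which vanishes on the diagonal, because $F$ is real there. So, taking real or imaginary parts at the end, it suffices to consider quartic forms in $V$ with symbol
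\[
\varphi(\xi_1,\dots,\xi_4)\,l(\xi_4-\xi),\qquad l\in\{l_1,l_2,\nu\},
\]
where $\varphi$ lies in a bounded subset of $C_c^\infty$ and vanishes on the diagonal.

Decompose according to the size $\lambda$ of $\max(|\xi_1-\xi_2|,|\xi_1-\xi_4|)$. If $\lambda\gg\nu$, the localized symbol $\varphi$ has size $\lambda$, and the four frequencies form two pairs, each with difference $\sim\lambda$. The kernels have majorants independent of $\xi$. So this piece has a majorant of $L^1$ norm $\lx\lambda(\lambda^{-1/2}m)^2=m^2$.

The remaining part is $\sum_J\omega_J\cQ_J(V_J)$, with each $\cQ_J$ as in Lemma~\ref{l:div}. Let $B,A,E$ be the forms given by that lemma. Then $|\cQ_J|+\nu^2|B|+\nu|A|\ls\rho_J^2$. With $\theta=(1+\rho_J/\nu^2)^{-2}$ we write
\begin{align*}
\cQ_J={}&D_\xi(\theta B)+\p_x\big(\theta A+2(\xi_J-\xi)\theta B\big)\\
&+\theta E+(1-\theta)\cQ_J-A\,\p_x\theta-B\,D_{\xi_J}\theta+\theta\,dB[i\cS V_J].
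\end{align*}
The first term gives the correction $\nu^{-1}P_{\le\nu}\sum_J\omega_J\theta B$, which has the required bounds.

The flux in the second term, summed with the weights $\omega_J$, is $O(b^2\min(b,\nu)^2)$. We move $\p_x$ onto $\tilde S_j$ and use $\|\tilde S_j'\|_{L^1(Z)}\ls\nu^{-1/2}b^2$. The contribution is $\ls\iint b^3\Phi_\nu(b)^{1/2}\lx m^{5/2}$.

The term $E$ is bounded by $\nu^{-2}$ times an average, independent of $J$ and $\xi$, of products of two factors $|\p_xP_{\ls\nu}(V^{y_1}\bar V^{y_2})|$. This majorant has $L^1$ norm $\lx m^2/\nu$, and $\sum\omega_J\lx\nu$.

For the last four terms we use
\[
|\p_x\rho_J|\ls\nu\rho_J,\qquad|D_{\xi_J}\rho_J|\ls\nu^2\rho_J+\phi_\nu*|V_J\,\cS V_J|,\qquad|d\theta/d\rho_J|\ls\theta/(\nu^2+\rho_J).
\]
The terms without $\cS V_J$ are $\ls\min(\rho_J^2,\rho_J^3/\nu^2)\ls\Phi_\nu(b)/\nu$. By \eqref{qeq}, the cubic part of $\cS V_J(x+y)$ is $O(\la\nu y\ra b(x)^3)$. It contributes $\ls\nu^{-2}\theta\rho_J^{3/2}b^3\ls\Phi_\nu(b)/\nu$, where we use Cauchy--Schwarz in the convolution. Since $\nu^{-2}\theta\rho_J\le1$, the part with $\tilde f$ is bounded by an average of $|V^{y_1}\tilde f^{y_2}|$ which is independent of $J$ and $\xi$. After summation in $J$, all these majorants have $L^1$ norm $\lx m^{3/2}$.
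\end{proof}

\subsection{Proof of Proposition~\ref{p:mor}}
Let $n^\sharp=n-B_1$ and $p^\sharp=p-B_2$, and define $\mathbf I^{\sharp h}$ like $\mathbf I^h$ with these densities. By \eqref{cons}, $\frac d{dt}\mathbf I^{\sharp h}-\mathbf J^h$ is a sum of boundedly many terms of two types.

The first type is $\int j_pB_1^{h'}$ or $\int j_nB_2^{h'}$, with $h'\in\{0,\pm h\}$. By \eqref{flux} and \eqref{basic}, $|j_n|+|j_p+\gamma_x|+\nu|\gamma|\ls b^2$. After integrating $\gamma_x$ by parts, these terms are $O(\int b^2\sigma)$. By \eqref{sig}, $\nu\int_Z\iint b^2\sigma\lx\iint b^6\lx m^3$.

The second type is
\[
\int S_1(\dot n-D_\xi B_1)+S_2(\dot p-D_\xi B_2)\,dx,
\]
where $S_1$ and $S_2$ are, up to sign, the integrals over a half-line of translates of $p^\sharp$ and $n^\sharp$. These weights are admissible with $S^*=\sup_x|\Theta|+\|\sigma\|_{L^1_x}$. This follows from Lemma~\ref{l:avg}, \eqref{G} and \eqref{sig}, together with
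\[
|p|+n\ls b|w|,\qquad n=\nu|w|^2+n|w|^2,\qquad|w|^2\ls S^*,\qquad n\ls\min(b,b^2/\nu).
\]
By \eqref{grad} and Lemmas~\ref{l:hi} and~\ref{l:qu}, these terms are $\lx m^{5/2}$ after multiplication by $\nu$ and integration in $t$ and $\xi$.

Finally $\nu\int_Z|\mathbf I^{\sharp h}-\mathbf I^h|\,d\xi\ls\int_Z\nu\|\sigma\|_{L^1_x}S^*\,d\xi\lx m^3$ at each time. All these bounds are uniform in $h$, and their sum over $\nu$ is $\lx m^{5/2}$, hence at most $m^2$. Propositions~\ref{p:pos} and~\ref{p:I}, the latter applied to $q(0)$ and $q(\tau)$, complete the proof. \qed

\section{The frequency envelope bounds}\label{s:fe}

We now close the bootstrap, keeping the setting of Section~\ref{s:pert}.

\subsection{Return to linear localization}
Let $w_0=(\p_x+z)^{-1}q_0=P_{\le1}w_1$ and $R_h=q_0\bar q_0^h$. Define
\[
\cA_{\nu,h}=\nu^2\int_\R|\p_x(w_0\bar w_0^h)|^2\,d\xi,\qquad\cA'_\nu=\nu^4\int_\R|w_0|^6\,d\xi,\qquad\Gamma=\sup_h\|\p_xR_h\|_2^2\ls Hm^2 .
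\]
By \eqref{ric} and \eqref{basic},
\[
|\p_x(w\bar w^h-w_1\bar w_1^h)|\ls b\big(|w-w_1|+|w^h-w_1^h|+|w|^3+|w^h|^3\big).
\]
By Lemma~\ref{l:avg} and the equation for $w-w_1$, the right side has $L^2_\xi$ norm $\ls\nu^{-1/2}b^2\min(1,b^2/\nu^2)$. Likewise $\nu^4\int|w-w_1|^6d\xi\ls\nu^{-13}b^{18}$, while $\nu^4|w|^6\le\nu n^3$. Passing from $w_1$ to $w_0$ only averages over unit translations. For $\xi\notin Z$, $w_0$ is the convolution of $q_0$ with a kernel which is $O(|\xi|^{-1}\phi_1)$. Therefore, for $\nu_0\le\nu\le1$,
\begin{align}
\cA_{\nu,h}&\le\cD_{\nu,h}+O\big(\min(\nu b^4,\nu^{-3}b^8)\big)+\nu^2\mathcal T_h,\label{A1}\\
\cA'_\nu&\ls\cD_{\nu,0}+\nu^{-3}b^8+b^6\qquad\text{where }b\le\nu .\label{A2}
\end{align}
Here $\cD_{\nu,h}$ is an average of translates of the integrands in Proposition~\ref{p:mor}, and $\mathcal T_h$ accounts for $\xi\notin Z$. Thus
\begin{equation}\label{DT}
\sum_{\nu_0\le\nu\le1}\sup_h\|\cD_{\nu,h}\|_1\ls m^2,\qquad\|\mathcal T_h\|_1\le C_0\Lambda^{-3}\Gamma,
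\end{equation}
with $C_0$ independent of $\Lambda$. On the other hand, Plancherel's theorem in $\xi$ gives, for every $\nu>0$,
\begin{equation}\label{planch}
\|\cA_{\nu,h}\|_1=2\pi\nu^2\int e^{-2\nu|y|}\big\|\p_x(\p_x+2\nu)^{-1}R_{h+y}\big\|_2^2\,dy .
\end{equation}

\subsection{The bound \eqref{b2}}

\begin{lemma}\label{l:pw}
At each point, and for each dyadic $\nu$, we have $\Phi_\nu(|q_0|)\ls\cA'_\nu+\sum_{\lambda\ge\nu}\frac\nu\lambda\cA_{\lambda,0}$.
\end{lemma}

\begin{proof}
Let $r=|q_0(x)|>0$, and take $w_0$ with $\Re z=\lambda$. All norms in this proof are in $\xi$. We have $\p_x|w_0|^2+2\lambda|w_0|^2=2\Re(\bar q_0w_0)$. Since $w_0$ belongs to a Hardy space, $\int w_0^2\,d\xi=0$. Hence
\begin{equation}\label{hardy}
\sqrt2\,r\|w_0\|_{L^2}\le2\lambda\|w_0\|_{L^4}^2+\lambda^{-1}\cA_{\lambda,0}^{1/2}.
\end{equation}
The quantity $r_\lambda^2:=\lambda\|w_0\|_{L^2}^2=2\pi\lambda\int_0^\infty e^{-2\lambda y}|q_0(x-y)|^2dy$ tends to $\pi r^2$ as $\lambda\to\infty$. Choose the least dyadic $\lambda\ge\nu$ with $r_\lambda^2\ge r^2/10$.

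If the last term in \eqref{hardy} is the larger one, then $\cA_{\lambda,0}\gtrsim\lambda r^4$, which suffices. This always happens when $\lambda>\nu$, because then $\lambda\|w_0\|_{L^\infty}\le\pi^{-1/2}r_{\lambda/2}\le r/5$. Otherwise $\lambda=\nu$ and $r\|w_0\|_{L^2}\ls\nu\|w_0\|_{L^2}^{1/2}\|w_0\|_{L^6}^{3/2}$. This gives $r^6/\nu\ls\cA'_\nu$.
\end{proof}

Let $A=H^{2/3}$. Where $b>A^{1/2}|q_0|$ we have $\Psi(|q_0|)\le A^{-5/2}\Psi(b)$. At any other point choose $\nu\sim A\max(|q_0|,\nu_0)$. Then
\[
b\ls A^{-1/2}\nu,\qquad\nu\ls Am^{1/2}\ll1,\qquad\Psi(|q_0|)\sim A\Phi_\nu(|q_0|),\qquad A\nu^{-3}b^8\ls A^{-1/2}\Psi(b).
\]
Lemma~\ref{l:pw}, \eqref{A1} and \eqref{A2} now give, at every point,
\[
\Psi(|q_0|)\ls A\sum_{\nu_0\le\lambda\le1}\cD_{\lambda,0}+A^{-1/2}\Psi(b)+Ab^6+A^2m^{1/2}\Big(\mathcal T_0+\sum_{\lambda>1}\cA_{\lambda,0}\Big).
\]
By \eqref{planch}, $\|\cA_{\lambda,0}\|_1\ls\Gamma/\lambda$. Integrating, and using \eqref{bb} and \eqref{DT}, we obtain
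\[
\iint\Psi(|q_0|)\ls(A+A^{-1/2}H)m^2\ls H^{2/3}m^2 .
\]
We undo the scaling and cover the frequencies of $u_N$ by boundedly many intervals $|\xi-\xi_0|\le\ell$. Since $\|z^K\|_5^5\ls\ka_K^3m_K^2$, we recover \eqref{b2} with constant $O(H^{2/3})$, for every $N$. As a result \eqref{bb} improves to
\begin{equation}\label{bb+}
\iint\Psi(b)\ls H^{2/3}m^2 .
\end{equation}

\subsection{The bound \eqref{b3}}
Put $\cA(\nu)=\sup_h\|\cA_{\nu,h}\|_1$. By \eqref{A1}, \eqref{DT} and \eqref{bb+},
\[
\sum_{\nu_0\le\nu\le1}\cA(\nu)\le O(H^{2/3}m^2)+2C_0\Lambda^{-3}\Gamma .
\]
The function $h\mapsto\|\p_xR_h\|_2^2$ is nonnegative and has frequencies in $[-4,4]$, so it is bounded by its local averages. By \eqref{planch}, $\Gamma\le C_1\cA(1)$ with $C_1$ independent of $\Lambda$. We fix $\Lambda$ so large that the last term above is absorbed.

It remains to remove the averaging in $y$ from \eqref{planch}. For $\nu_0\le\mu\le1$ let $\Gamma_\mu(h)=\mu^{-1}\|\p_xP_{\le\mu}R_h\|_2^2$. The part of $\Gamma_\mu$ with $h$-frequency $\ls\mu$ is $\ls\phi_\mu*\Gamma_\mu\ls\cA(\mu)$. To treat higher $h$-frequencies we pair the four factors in the other way:
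\[
\Gamma_\mu(h)=\int k_\mu(y)\iint R_y\,\ol{R_y^h}\,dx\,dt\,dy,\qquad|k_\mu|\ls\mu\phi_\mu,
\]
where $k_\mu$ is the kernel of $\mu^{-1}D^2P_{\le\mu}^2$. So the part with $h$-frequency $\lambda>\mu$ is bounded by
\[
\mu\int\phi_\mu(y)\|P_{>\lambda/4}R_y\|_2^2\,dy\ls\frac\mu\lambda\,\cA(\min(\lambda,1)),
\]
and it vanishes for $\lambda>8$. Summing,
\[
[q_0,q_0]_{\nu_0}^2\ls\Gamma+\sum_{\nu_0\le\mu\le1}\sup_h\Gamma_\mu(h)\ls\sum_{\nu_0\le\nu\le1}\cA(\nu)\ls H^{2/3}m^2 .
\]

Now split $u_N$ and $u_M$ into boundedly many pieces, using windows of relative length $\theta\ll\Lambda^{-5}$. Any two pieces either lie in a common interval $|\xi-\xi_0|\le\ell$, or are at distance $\gtrsim N$. In the first case we use the bound just proved, together with \eqref{zp}. In the second we use Proposition~\ref{p:tr}. This recovers \eqref{b3} with constant $O(H^{2/3})$. Together with \eqref{b1+}, it completes the proof of Theorem~\ref{t:boot}.

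\section{Global bilinear and Strichartz estimates}\label{s:gl}

From now on $H$ is fixed, and all constants may depend on it.

\subsection{Proof of Theorem~\ref{t:main}}
Summing \eqref{b1} gives the $L^2$ bound, hence global existence, and also (i). Lemma~\ref{l:L6} and the Littlewood--Paley inequality give (ii). General $L^2$ data are reached by approximation.

For (iii), let $U=\la D\ra^sa(D)^{-1}u$, which undoes the normalization of Section~\ref{s:not}. By \eqref{b3}, comparable frequencies contribute $\ls\sum N^{2s}m_N\ls\epsilon^2$. The other terms $U_N\bar U_{\ll N}^h$ have frequency $\sim N$ and are almost orthogonal. So it suffices to prove
\begin{equation}\label{lh}
N\|u_N\,U_{\ll N}^h\|_2^2\ls\epsilon^2m_N .
\end{equation}
We split both factors into windows, and sort the scales $K$ by the residue of $\log_2K$ modulo $10$. The terms containing $z^K$ or $z^N$ can be summed directly, by \eqref{nf} and \eqref{zp}. We may thus replace the two factors by
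\[
a=\omega(D)v^N,\qquad g=\sum_{K\ll N}K^sa_K,\qquad a_K=\omega_K(D)(v^K)^h,
\]
where distinct $K$ differ by a factor of at least $2^{10}$.

We use \eqref{mm} with $\rho_g=|g|^2+\sum K^{2s}(\rho_{a_K}-|a_K|^2)$ and the corresponding flux. The source term is
\[
e_g=\sum_KK^{2s}e_{a_K}+2\sum_{K\ne K'}(KK')^s\Im(\bar a_{K'}\cS a_K).
\]
Since $\sum K^{2s}m_K\ls\epsilon^2$ and $\ka_N\log N\ls1$, the proof of Proposition~\ref{p:tr} bounds all terms by $\epsilon^2m_N$, except those with $K\ne K'$. Let $S(y)=\int_y^\infty\rho_a$. By Schur's test it is enough to show that, for $K'<K$,
\begin{equation}\label{cross}
\Big|\iint S\bar a_{K'}\cS a_K\Big|+\Big|\iint S\bar a_K\cS a_{K'}\Big|\ls\big(\ka_K^{1/2}+(K'/K)^{1/2}\big)\,m_N(m_Km_{K'})^{1/2}.
\end{equation}

Only the part $S_K$ of $S$ with frequency $\sim K$ matters, and $|S_K|\ls K^{-1}\phi_K*|\rho_a|$. Using the bilinear bounds between the frequencies $N$ and $M$, we get
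\[
\|S_K\|_\infty+K^{1/2}\|S_K\|_{L^\infty L^2}\ls m_N,\qquad\|S_Ka_M\|_2\ls K^{-1}m_Nm_M^{1/2}\quad(M=K,K').
\]
We now insert the equation of Proposition~\ref{p:nf}. The cubic part of $\cS a_M$ has $L^2$ norm $\lx m_M^{3/2}$, which is acceptable. For $f^K$ we use \eqref{nf} and $\|S_Ka_{K'}\|_{X_K}\ls m_Nm_{K'}^{1/2}$. For $f^{K'}$ we use \eqref{nf} and
\[
\|g'\|_{X_{K'}}\ls(K'/K)^{1/2}m_Nm_K^{1/2},\qquad g'=\omega_{K'}(D)(S_Ka_K).
\]
To see this last bound, note that $|g'|\ls(K'/K)^{1/2}m_N(\phi_{K'}*|a_K|^2)^{1/2}$ by Cauchy--Schwarz. This controls the $L^\infty L^2$ norm and the products with $u_M$ for $M\not\sim K$. For $M\sim K$ we use instead $\|g'\|_{L^2L^\infty}\ls K'^{1/2}\|S_Ka_K\|_2$ and \eqref{b1}. This proves \eqref{cross}, and hence \eqref{lh}. \qed

\subsection{Proof of Theorem~\ref{t:NLS}}
By approximation we may assume that $\hat u_0$ has compact support. Fix $s=-\frac14$, and apply Theorem~\ref{t:boot} to the boosted solution $e^{i(Nx-N^2t)}u(t,x-2Nt)$. As $N\to\infty$, its initial $H^s$ norm tends to zero, $m_N\sim\|u_0\|_{L^2}^2$ and $\ka_N\to0$. Undoing the boost, \eqref{b2} and \eqref{b3} state that $g=p_N(D+N)u$ satisfies
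\[
\iint\Psi_{\ka_N}(|g|)+[g,g]_{\ka_N}^2\ls\|u_0\|_{L^2}^4 .
\]
Since $g\to u$ and $\sum_\nu\nu\min(1,\eta^2/\nu^2)\sim|\eta|$, Fatou's lemma completes the proof. \qed

\end{document}
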